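\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{oproblem}[theorem]{Open Problem}

\newcommand{\A}{\mathscr A}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\RMod}{R\text{-}\mathsf{Mod}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\Q}{\mathrm Q}
\newcommand{\Sb}{\mathrm S}
\newcommand{\Sfg}{\mathrm S_{\mathrm{fg}}}
\DeclareMathOperator{\Supp}{Supp}

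\begin{document}

\title{Terminal Coalgebras in Countably and Uncountably Many Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{terminal coalgebra, transfinite iteration, descending chain condition, module, accessible functor}

\begin{abstract}
Ad\'amek, Milius and Moss proved that on a DCC-category the terminal-coalgebra chain of a finitary endofunctor preserving nonempty binary intersections converges in $\omega+\omega$ steps. We extend this to all locally finitely presentable categories, with a bound $\kappa+\lambda$ that depends only on the category, and we obtain $\omega+\omega$ under weaker hypotheses. For a class of categories that includes all presheaf and module categories, our hypothesis is necessary and sufficient: when it fails, some functor needs uncountably many steps. For abelian groups, and for modules over every non-Artinian commutative Noetherian ring, we show that the optimal bound is exactly $\omega_1+\omega_1$.

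We then remove the hypothesis on intersections. Over an Artin algebra, the bound $\omega+\omega$ holds for all finitary endofunctors precisely when the algebra has finite representation type. Finally, the chain converges for every accessible endofunctor on a locally presentable category, whether or not it preserves monomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

When a type of systems is described by an endofunctor $F$, the possible behaviours of those systems form the terminal coalgebra $\nu F$. The standard way of computing it, due to Ad\'amek~\cite{A74} and Barr~\cite{Barr}, is the \emph{terminal-coalgebra chain}
\begin{equation}\label{eq:chain}
V_0=1,\qquad V_{i+1}=FV_i,\qquad V_i=\lim_{j<i}V_j\quad\text{for limit ordinals }i.
\end{equation}
If the connecting morphism $V_{\delta+1}\to V_\delta$ is invertible, then $\nu F=V_\delta$, and the chain is said to \emph{converge in $\delta$ steps}. This paper is about whether and when that happens.

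Worrell~\cite{Worrell} showed that $\omega+\omega$ steps suffice for finitary set functors. Ad\'amek, Milius and Moss~\cite[Thm.~4.2]{AMM} obtained the same bound for finitary endofunctors on a locally finitely presentable (lfp) category under two assumptions:
\begin{enumerate}
\item The category is a \emph{DCC-category}: strong quotients of finitely presentable objects are finitely presentable, and no finitely presentable object has an infinite strictly descending chain of subobjects or of strong quotients.
\item The functor preserves nonempty binary intersections.
\end{enumerate}

We first remove assumption~(1). Every lfp category has regular cardinals $\kappa$ and $\lambda$ that bound the descending chains of strong quotients and of subobjects of its finitely generated objects. Under assumption~(2) alone, the chain converges in $\kappa+\lambda$ steps (Theorem~\ref{T:bound}). The theorem of~\cite{AMM} is a special case, and the bound $\omega+\omega$ now also covers categories that are not DCC-categories.

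Two lower bounds match this result. The first concerns categories in which coproduct injections are monic and monomorphisms are regular. There, $\omega+\omega$ steps suffice for all finitary functors satisfying~(2) \emph{if and only if} finitely presentable objects have no infinite descending chains of strong quotients. If they do have such chains, then a single functor needs uncountably many steps (Theorem~\ref{T:iff}). The second concerns modules over a commutative Noetherian ring $R\neq0$. The optimal bound is
\[
\omega+\omega\quad\text{if $R$ is Artinian},\qquad\qquad \omega_1+\omega_1\quad\text{otherwise},
\]
and in both cases it is attained (Theorem~\ref{T:ring}). In particular, the optimal bound for the category $\Ab$ of abelian groups is $\omega_1+\omega_1$.

\subsection*{Other contributions}
We also remove assumption~(2). For modules over an Artin algebra, all finitary endofunctors converge in $\omega+\omega$ steps iff the algebra has finite representation type (Theorem~\ref{T:frt}). This extends the result on vector spaces in~\cite[Cor.~4.3]{AMM}. With neither~(1) nor~(2), the chain still converges. Indeed, it does so for every accessible endofunctor on a locally presentable category (Theorem~\ref{T:acc}).

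\subsection*{Related work}
It was asked in~\cite[Open Problem~4.5]{AMM} whether the bound $\omega+\omega$ can fail without assumption~(1). Flynn-Connolly, Basold and Ford~\cite{FBF} showed that it fails on $\Ab$. Their example uses localization to detect that a limit of torsion groups is not torsion, and this idea is one ingredient of Section~\ref{S:ring}. They also proved the bound $\omega\cdot(n+2)$ over Noetherian rings of Krull dimension $n$, for finitary functors that preserve countable directed intersections and a generalized kind of monomorphism. By Theorem~\ref{T:ring}, under assumption~(2) the optimal bound is uncountable and is the same in all positive dimensions. Ad\'amek and Sousa~\cite{AS} study which presheaf categories are DCC-categories, and they give examples of arbitrarily slow convergence on categories that are not. Our lower bound in Section~\ref{S:nec} applies to \emph{every} lfp category with monic coproduct injections that violates the chain condition on quotients.

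The proof of our upper bound follows the two-stage plan of~\cite{Worrell,AMM}. Convergence for accessible functors \emph{preserving monomorphisms} is known; see~\cite{Worrell}, \cite[Ch.~11]{AMMbook} and~\cite[Thm.~4.1]{AMM}. To our knowledge it has not been proved without that hypothesis. Our argument uses elements that lift to all later stages of the chain, in the spirit of Ad\'amek and Koubek's work on set functors~\cite{AK}. It also uses sequences $P_n\to FP_{n+1}$ like the complexes of Karazeris, Matzaris and Velebil~\cite{KMV}.

\section{Preliminaries}

We work in ZFC, and $\omega_1$ is the first uncountable ordinal. Modules are left modules unless stated otherwise, and $\RMod$ is their category.

\subsection{The terminal-coalgebra chain}
The connecting morphisms of~\eqref{eq:chain} are written $v_{j,i}\colon V_j\to V_i$ for $j\ge i$. They satisfy $v_{j+1,i+1}=Fv_{j,i}$ and form limit cones at limit ordinals. If the chain converges in $\delta$ steps, then $v_{j,i}$ is invertible whenever $j\ge i\ge\delta$. Every coalgebra $c\colon C\to FC$ has a \emph{canonical cone} $c_i\colon C\to V_i$, the unique cone with $c_{i+1}=Fc_i\cdot c$.

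\subsection{Locally finitely presentable categories}
We use the following facts from~\cite[Ch.~1]{AR}. An lfp category $\A$ is complete, wellpowered and cowellpowered, and it has (strong epi, mono)-factorizations. Its finitely generated objects are the strong quotients of its finitely presentable ones. A morphism $f$ is monic (invertible) iff $\A(P,f)$ is injective (bijective) for all finitely presentable $P$. The same test works in a locally $\mu$-presentable category, with $\mu$-presentable $P$.

An initial object is \emph{strict} if all morphisms into it are invertible. As in~\cite{AMM}, a subobject or an intersection is \emph{nonempty} if its domain is not a strict initial object. A functor preserving nonempty binary intersections preserves nonempty monomorphisms, as one sees by intersecting a subobject with itself. If $V_i$ is strictly initial, then the chain converges in $i$ steps.

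\begin{lemma}\label{L:fg}
Let $F$ be a finitary endofunctor on an lfp category, and let $X$ be an object that is not strictly initial.
\begin{enumerate}
\item $X$ has a nonempty finitely generated subobject.
\item Given a finitely generated subobject $C$ of $X$ and finitely many morphisms $P\to FX$ with $P$ finitely presentable, there is a finitely generated subobject $m\colon B\rightarrowtail X$ containing $C$ such that all these morphisms factor through $Fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X$ as a directed colimit of finitely presentable objects $N_d$. Some $N_d$ is not strictly initial, and its image in $X$ proves~(1). For~(2), write $C$ as the image of a morphism $N\to X$ with $N$ finitely presentable. Choose $d$ such that this morphism factors through $N_d$ and the given morphisms factor through $FN_d$. Let $B$ be the image of $N_d$.
\end{proof}

\subsection{Split monomorphisms}
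The next lemma is essentially Worrell's argument for sets~\cite{Worrell}. It is used only in Section~\ref{S:frt}.

\begin{lemma}\label{L:split}
For any endofunctor on a complete category, if $v_{\omega+1,\omega}$ is a split monomorphism, then the chain converges in $\omega+\omega$ steps.
\end{lemma}

\begin{proof}
Put $\delta=\omega+\omega$ and $u=v_{\delta,\omega}$. All $v_{\omega+n,\omega}$ are split monic, so $u$ is monic. A retraction $r$ of $v_{\omega+1,\omega}$ is a coalgebra structure on $V_\omega$. Its canonical cone satisfies $r_n\cdot v_{\omega+n,\omega}=v_{\omega+n,n}$ for $n<\omega$. This is trivial for $n=0$, and the induction step is
\[
r_{n+1}\cdot v_{\omega+n+1,\omega}=Fr_n\cdot r\cdot v_{\omega+1,\omega}\cdot Fv_{\omega+n,\omega}=Fv_{\omega+n,n}.
\]
Hence $r_\omega\cdot u=u$, that is, $u\cdot r_\delta\cdot u=u$. So $r_\delta\cdot u=\id$. Therefore $Fu=v_{\delta,\omega+1}\cdot v_{\delta+1,\delta}$ is monic. Thus $v_{\delta+1,\delta}$ is monic, and it has the section $r_{\delta+1}\cdot u$.
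\end{proof}

\section{Chain Conditions}

We order strong quotients as in~\cite{AMM}: $e\le e'$ means that $e'=p\cdot e$ for some $p$. So the members of a descending chain identify less and less.

\begin{defn}
Let $\kappa$ and $\lambda$ be infinite regular cardinals. We consider three conditions on an lfp category.
\begin{itemize}
\item[$\Q(\kappa)$:] Every descending $\kappa$-chain of strong quotients of a finitely presentable object is eventually constant.
\item[$\Sb(\lambda)$:] Every descending $\lambda$-chain of subobjects of a finitely generated object is eventually constant.
\item[$\Sfg$:] Every descending $\omega$-chain of finitely generated subobjects of an object is eventually constant.
\end{itemize}
\end{defn}

\begin{remark}\label{R:cond}
The property in $\Q(\kappa)$ passes to finitely generated objects, since strong epimorphisms compose. Every lfp category satisfies $\Q(\kappa)$ and $\Sb(\lambda)$ for some $\kappa$ and $\lambda$. Indeed, up to isomorphism there is only a set of finitely generated objects, and we may take regular cardinals exceeding their numbers of strong quotients and subobjects. A DCC-category satisfies $\Q(\omega)$ and $\Sb(\omega)$, and $\Sb(\omega)$ implies $\Sfg$.
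\end{remark}

\begin{proposition}\label{P:regular}
If all monomorphisms are regular, then $\Q(\omega)$ implies $\Sb(\omega)$.
\end{proposition}

\begin{proof}
If $B$ is finitely generated, so is $B+B$. Assign to a subobject $X$ of $B$ the regular quotient $B+B\to B+_XB$ given by its cokernel pair. This assignment is monotone. It is injective because $X$ is the equalizer of its cokernel pair.
\end{proof}

\begin{example}\label{E:cond}
\begin{enumerate}
\item $\RMod$ satisfies $\Q(\omega)$ iff $R$ is left Artinian, since quotients are ordered like their kernels.
\item The category of $\Gamma$-sets, for a group $\Gamma$, satisfies $\Q(\omega)$ iff $\Gamma$ has no infinite descending chain of subgroups. Necessity is seen on the quotients of $\Gamma$ itself. For sufficiency, a congruence $\sim$ on the free $\Gamma$-set on $x_1,\dots,x_n$ is determined by the sets $\Gamma_{ab}=\{g:gx_a\sim x_b\}$. Each $\Gamma_{aa}$ is a subgroup, and $\Gamma_{ab}$ is empty or a coset of it. So descending chains of congruences stabilize.

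For the Pr\"ufer group $\mathbb Z(p^\infty)$ we thus obtain $\Q(\omega)$ and $\Sb(\omega)$. This is not a DCC-category: the one-element $\Gamma$-set is a quotient of $\Gamma$, but it is not finitely presentable because the group is not finitely generated (see also~\cite{AS}).
\item Adjoin a new top element $\top$ to the lattice of subsets of $\omega$. The result is an algebraic lattice whose compact elements are $\top$ and the finite sets. It satisfies $\Q(\omega)$ and $\Sfg$, but not $\Sb(\omega)$.
\end{enumerate}
\end{example}

The following result is due to Bass~\cite{Bass}. We include a short proof.

\begin{proposition}\label{P:Bass}
For a commutative Noetherian ring $R$, the category $\RMod$ satisfies $\Q(\omega_1)$ and $\Sb(\omega_1)$.
\end{proposition}

\begin{proof}
Both conditions say that every descending chain $(N_i)_{i<\omega_1}$ of submodules of a finitely generated module is eventually constant. Suppose that this one is not. Say that $n<\omega$ \emph{recurs} if for every $i$ there is $j>i$ such that $\Supp(N_i/N_j)$ contains a prime of height $n$. All primes have finite height and $\omega_1$ is regular, so some $n$ recurs. Take the least one.

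Choose $i_0$ such that no $\Supp(N_{i_0}/N_j)$ contains a prime of height less than $n$. Then choose $i_0<i_1<\cdots$ and primes $\mathfrak p_k\in\Supp(N_{i_k}/N_{i_{k+1}})$ of height $n$. Put $j=\sup_k i_k$ and $N=N_{i_0}/N_j$. Every $\mathfrak p_k$ is one of the finitely many minimal elements of $\Supp N$, so some prime $\mathfrak p$ occurs infinitely often. Then $N_{\mathfrak p}$ has finite length and an infinite strictly descending chain of submodules, which is impossible.
\end{proof}

\section{Terminal Coalgebras in $\kappa+\lambda$ Steps}

In this section $\A$ is an lfp category satisfying $\Q(\kappa)$, and $F$ is a finitary endofunctor preserving nonempty binary intersections.

\begin{proposition}\label{P:monic}
The morphism $v_{j,\kappa}$ is monic for every $j\ge\kappa$. Hence so is $v_{j,i}$ whenever $j\ge i\ge\kappa$.
\end{proposition}

\begin{proof}
We may assume that $V_\kappa$ is not strictly initial.
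\begin{enumerate}
\item Let $m\colon B\rightarrowtail V_\kappa$ be a finitely generated subobject. We show that $v_{\kappa,i}\cdot m$ is monic for some $i<\kappa$. Factorize $v_{\kappa,i}\cdot m$ as a strong epimorphism $e_i$ followed by a monomorphism. By diagonal fill-in, the $e_i$ form a descending chain, which is constant from some $i$ on. A pair merged by $v_{\kappa,i}\cdot m$ is then merged by $e_j$, hence by $v_{\kappa,j}\cdot m$, for all $i\le j<\kappa$. Since limit cones are jointly monic, the pair is merged by $m$, so its members are equal.

\item Let $v_{\kappa+1,\kappa}$ merge $x,x'\colon P\to FV_\kappa$, with $P$ finitely presentable. By Lemma~\ref{L:fg}, we have $x=Fm\cdot y$ and $x'=Fm\cdot y'$ for a nonempty finitely generated subobject $m$. For $i$ as in~(1), the morphism
\[
F(v_{\kappa,i}\cdot m)=v_{\kappa,i+1}\cdot v_{\kappa+1,\kappa}\cdot Fm
\]
is monic and merges $y$ and $y'$. So $x=x'$, and $v_{\kappa+1,\kappa}$ is monic.

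\item Now use induction on $j$. If $V_j$ is strictly initial, then $v_{j+1,j}$ is invertible. Otherwise $v_{j+1,\kappa}=v_{\kappa+1,\kappa}\cdot Fv_{j,\kappa}$ is a composite of monomorphisms. At a limit ordinal $j$, the morphism $v_{j,\kappa}$ is the intersection of the earlier ones.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{T:bound}
Let $\A$ be an lfp category satisfying $\Q(\kappa)$, and let $F$ be a finitary endofunctor preserving nonempty binary intersections.
\begin{enumerate}
\item If $\A$ satisfies $\Sb(\lambda)$, the terminal-coalgebra chain converges in $\kappa+\lambda$ steps.
\item If $\A$ satisfies $\Sfg$, it converges in $\kappa+\omega$ steps.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta$ be $\kappa+\lambda$ or $\kappa+\omega$, respectively. By Proposition~\ref{P:monic}, the $V_i$ with $\kappa\le i<\delta$ are subobjects of $V_\kappa$ with intersection $V_\delta$, and $v_{\delta+1,\delta}$ is monic. It remains to show that every $x\colon P\to V_\delta$ with $P$ finitely presentable factors through $v_{\delta+1,\delta}$.

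We may assume that $V_\delta$ is not strictly initial. Fix a nonempty finitely generated subobject $C$ of it. Put $\bar x=v_{\delta,\kappa+1}\cdot x\colon P\to FV_\kappa$. Call a subobject $m$ of $V_\kappa$ a \emph{support} if it contains $C$ and $\bar x$ factors through $Fm$. Supports have three properties:
\begin{itemize}
\item They are closed upwards and under binary intersections. The latter holds because these intersections contain $C$ and are therefore preserved by $F$.
\item Every support contains a finitely generated support, by Lemma~\ref{L:fg}.
\item Each $V_i$ with $\kappa\le i<\delta$ is a support, since $\bar x=Fv_{i,\kappa}\cdot v_{\delta,i+1}\cdot x$.
\end{itemize}
In case~(1), take a finitely generated support $B$. The $\lambda$-chain of supports $B\cap V_i$ is eventually constant, so one of them is contained in $V_\delta$. In case~(2), take $B$ minimal among the finitely generated supports. Each $B\cap V_i$ contains a finitely generated support, which must be $B$. So $B$ is contained in $V_\delta$.

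In both cases $V_\delta$ is a support, say $\bar x=Fv_{\delta,\kappa}\cdot y$. This means that
\[
v_{\delta,\kappa+1}\cdot x=v_{\delta,\kappa+1}\cdot v_{\delta+1,\delta}\cdot y.
\]
Since $v_{\delta,\kappa+1}$ is monic, $x=v_{\delta+1,\delta}\cdot y$.
\end{proof}

\begin{corollary}\label{C:bound}
On every lfp category, a single ordinal bounds the number of steps for all finitary endofunctors preserving nonempty binary intersections. Under $\Q(\omega)$ and $\Sfg$, the ordinal $\omega+\omega$ is such a bound.
\end{corollary}

\noindent
Indeed, use Remark~\ref{R:cond}. By Example~\ref{E:cond}(2) and~(3), the second statement applies to strictly more categories than~\cite[Thm.~4.2]{AMM}.

\section{A Necessary Condition for Countable Convergence}\label{S:nec}

We now turn any infinite descending chain of quotients into a functor that needs uncountably many steps. The chain of quotients serves as a counter with values $0,1,\dots,\infty$. The functor lets one counter advance only after another has reached $\infty$. Nesting such counters along a well-founded tree produces arbitrarily long countable delays.

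We say that $f$ \emph{extends along} $k$ if $f=h\cdot k$ for some $h$.

\begin{defn}\label{D:scale}
A \emph{scale} in an lfp category consists of morphisms
\[
e_n\colon M\to M_n,\qquad p_n\colon M_{n+1}\to M_n,\qquad k_n\colon M\to K_n\qquad(n<\omega),
\]
with $M$ and all $K_n$ finitely presentable, such that
\begin{enumerate}
\item $p_n\cdot e_{n+1}=e_n$;
\item $e_n$ extends along $k_n$, but $e_{n+1}$ does not;
\item if $\inj$ is a coproduct injection and $\inj\cdot f$ extends along $k_n$, then so does $f$.
\end{enumerate}
The \emph{level} $|f|$ of $f\colon M\to X$ is the least $n$ such that $f$ extends along $k_n$, or $\infty$ if there is none.
\end{defn}

Put $M_\infty=M$ and $e_\infty=\id$. For $m\le n\le\infty$ we have the evident morphisms $p_{n,m}\colon M_n\to M_m$, where $p_{\infty,m}=e_m$. Clearly $|h\cdot f|\le|f|$, with equality when $h$ is a coproduct injection. Moreover $|e_n|=n$ for all $n\le\infty$: if $e_n$ extended along $k_m$ with $m<n$, then so would $e_{m+1}=p_{n,m+1}\cdot e_n$.

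\begin{notation}\label{N:G}
For $a,b\in\omega\cup\{\infty\}$, put $\varphi(a,b)=b+1$ if $a=\infty$, and $\varphi(a,b)=0$ otherwise. Here $\infty+1=\infty$. Given a scale, define
\[
GX=M+\coprod_{f,g\colon M\to X}M_{\varphi(|f|,|g|)}.
\]
For $h\colon X\to Y$, the morphism $Gh$ is the identity on the first summand. It maps the summand of $(f,g)$ to that of $(h\cdot f,h\cdot g)$ by the appropriate $p_{n,m}$, which exists because $\varphi$ is monotone.

We write $\leaf\colon M\to GX$ for the first injection, and $\node(f,g)\colon M\to GX$ for $e_{\varphi(|f|,|g|)}$ followed by the injection of the summand of $(f,g)$. Then
\begin{equation}\label{eq:node}
|\leaf|=\infty,\qquad |\node(f,g)|=\varphi(|f|,|g|),\qquad Gh\cdot\node(f,g)=\node(h\cdot f,h\cdot g).
\end{equation}
\end{notation}

\begin{lemma}\label{L:finitary}
The functor $G$ is finitary.
\end{lemma}

\begin{proof}
Let $X$ be a directed colimit of objects $X_d$. Apart from the constant summand, the colimit of the $GX_d$ is the colimit of the objects $M_{\varphi(|f|,|g|)}$ over the category of triples $(d,f,g)$ with $f,g\colon M\to X_d$. Since $M$ is finitely presentable, the connected components of this category are directed and correspond to the pairs $\bar f,\bar g\colon M\to X$. Since $M$ and $K_n$ are finitely presentable, $\bar f$ extends along $k_n$ iff one of its representatives does, and likewise for $\bar g$. So on each component the diagram is eventually constant, with value $M_{\varphi(|\bar f|,|\bar g|)}$.
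\end{proof}

For each ordinal $0<\alpha<\omega_1$, fix a nondecreasing sequence $\alpha[0],\alpha[1],\dots$ with $\sup_n(\alpha[n]+1)=\alpha$.

\begin{proposition}\label{P:clock}
Let $F=G+G'$, where $G'$ is any endofunctor. For every $\alpha<\omega_1$ there are a cone $z_\alpha^i\colon M\to V_i$ on the terminal-coalgebra chain of $F$ and a countable ordinal $\tau(\alpha)\ge\alpha$ such that
\[
|z_\alpha^i|=\infty\quad\text{iff}\quad i\ge\tau(\alpha).
\]
Consequently, the chain does not converge in countably many steps.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $0$ and all pairs $(\alpha,n)$ with $0<\alpha<\omega_1$ and $n<\omega$. We identify $\alpha>0$ with $(\alpha,0)$. Define a coalgebra $c$ on $\coprod_{s\in\Sigma}M$ by
\[
c\cdot\inj_0=\leaf,\qquad c\cdot\inj_{\alpha,n}=\node(\inj_{\alpha[n]},\inj_{\alpha,n+1}).
\]
Put $z_s^i=c_i\cdot\inj_s$ and $\ell_s^i=|z_s^i|$. Then $\ell_s^i$ is nondecreasing in $i$, and~\eqref{eq:node} gives
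\begin{equation}\label{eq:levels}
\ell^0_s=0,\qquad \ell_0^{i+1}=\infty,\qquad \ell^{i+1}_{\alpha,n}=\varphi(\ell^i_{\alpha[n]},\ell^i_{\alpha,n+1}).
\end{equation}
\begin{enumerate}
\item For a limit ordinal $\delta$ we have $\ell_s^\delta=\sup_{i<\delta}\ell_s^i$. Only the inequality $\le$ needs a proof, and only when the supremum is a finite number $m$. Then $s\ne0$ and $\ell_s^{i+1}=m$ for all large $i<\delta$. For these $i$ we have $z_s^{i+1}=h_i\cdot e_m$, where $h_i\colon M_m\to FV_i$ is the injection occurring in the definition of $\node$. By the definition of $G$ on morphisms, $Fv_{j,i}\cdot h_j=h_i$. So the $h_i$ induce $h\colon M_m\to V_\delta$ with $h\cdot e_m=z_s^\delta$. Hence $\ell_s^\delta\le m$.

\item If $\ell^i_{\alpha,n}>k$ for some $k<\omega$, then $\ell^j_{\alpha[n+k]}=\infty$ for some $j<i$. We use induction on $i$. The case $i=0$ is vacuous, and limit ordinals are covered by~(1). If $\ell^{i+1}_{\alpha,n}>k$, then $\ell^i_{\alpha[n]}=\infty$ by~\eqref{eq:levels}, which settles $k=0$. For $k>0$ we also have $\ell^i_{\alpha,n+1}>k-1$, and the induction hypothesis applies.

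\item We show by induction on $\alpha$ that the least $i$ with $\ell^i_\alpha=\infty$ exists, is countable, and is at least $\alpha$. This is $\tau(\alpha)$. We have $\tau(0)=1$. For $\alpha>0$, put $\rho=\sup_n\tau(\alpha[n])$. From~\eqref{eq:levels}, induction on $k$ gives $\ell^{\rho+k}_{\alpha,n}\ge k$ for all $n$. Hence $\tau(\alpha)\le\rho+\omega$. By~(2), $\tau(\alpha)>\tau(\alpha[k])\ge\alpha[k]$ for all $k$, so $\tau(\alpha)\ge\alpha$.
\end{enumerate}
If the chain converges in $\delta$ steps, then all levels are constant from $\delta$ on. So $\alpha\le\tau(\alpha)\le\delta$ for every $\alpha<\omega_1$.
\end{proof}

\begin{lemma}\label{L:inter}
If all $k_n$ are strong epimorphisms, then $G+1$ preserves binary intersections.
\end{lemma}

\begin{proof}
By diagonal fill-in, composing with a monomorphism does not change levels. Fix an object $Y$. For $J\subseteq\A(M,Y)^2$, let $i_J$ be the injection into $GY+1$ of the coproduct of $M$, $1$ and the summands indexed by $J$. The functor $G+1$ takes a subobject $X$ of $Y$ to $i_J$ with $J=\A(M,X)^2$, and intersecting subobjects amounts to intersecting these index sets.

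The morphism $i_J$ has a retraction $r_J$ that sends all other summands to the summand $1$. The idempotents $\pi_J=i_J\cdot r_J$ satisfy $\pi_J\cdot\pi_{J'}=\pi_{J\cap J'}$. A morphism $f$ factors through $i_J$ iff $\pi_J\cdot f=f$. Hence $i_{J\cap J'}$ is the intersection of $i_J$ and $i_{J'}$.
\end{proof}

\begin{theorem}\label{T:nec}
Let $\A$ be an lfp category with monic coproduct injections that violates $\Q(\omega)$. Then there is a finitary endofunctor on $\A$ which preserves binary intersections and whose terminal-coalgebra chain does not converge in countably many steps.
\end{theorem}

\begin{proof}
Let $e_n\colon M\to M_n$ be a strictly descending chain of strong quotients of a finitely presentable object. Fix $n$. Consider the strong quotients $k\colon M\to K$ such that $K$ is finitely presentable and $e_n$ extends along $k$. They form a directed diagram, as one sees by taking pushouts. Let $\bar K$ be its colimit and $u\colon\bar K\to M_n$ the induced morphism.

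We claim that $u$ is monic. A pair $P\rightrightarrows\bar K$ merged by $u$, with $P$ finitely presentable, lifts to some $K$. The coequalizer of the lifted pair gives another member of the diagram, so the two given morphisms are equal. Since the strong epimorphism $e_n$ factors through $u$, it follows that $u$ is invertible.

If $e_{n+1}$ extended along every $k$ in the diagram, it would therefore extend along $e_n$. This contradicts strictness. So we can choose $k_n$ in the diagram such that Definition~\ref{D:scale}(2) holds. Condition~(3) holds by diagonal fill-in. By Lemma~\ref{L:finitary}, Proposition~\ref{P:clock} and Lemma~\ref{L:inter}, the functor $G+1$ is as required.
\end{proof}

\begin{theorem}\label{T:iff}
Let $\A$ be an lfp category in which coproduct injections are monic and monomorphisms are regular. The following are equivalent:
\begin{enumerate}
\item $\A$ satisfies $\Q(\omega)$.
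\item For every finitary endofunctor preserving nonempty binary intersections, the terminal-coalgebra chain converges in $\omega+\omega$ steps.
\item For every such endofunctor, the chain converges in countably many steps.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{P:regular} and Theorem~\ref{T:bound} give (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) is Theorem~\ref{T:nec}.
\end{proof}

\begin{example}
The theorem applies to all presheaf categories and all lfp abelian categories. By Example~\ref{E:cond}, the bound $\omega+\omega$ holds on $\RMod$ iff $R$ is left Artinian, and on $\Gamma$-sets iff $\Gamma$ has no infinite descending chain of subgroups.

On $\RMod$ the functor of Theorem~\ref{T:nec} takes submodules to partial direct sums, so it even preserves arbitrary intersections. Hence the hypothesis on generalized monomorphisms cannot be dropped from the bound $\omega\cdot(n+2)$ of~\cite{FBF}.
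\end{example}

\section{Terminal Coalgebras in $\omega_1+\omega_1$ Steps}\label{S:ring}

We show next that both summands in the bound $\kappa+\lambda$ can be needed in full when they are uncountable.

\begin{theorem}\label{T:ring}
Let $R\ne0$ be a commutative Noetherian ring. Put $\kappa=\omega$ if $R$ is Artinian, and $\kappa=\omega_1$ otherwise. For every finitary endofunctor on $\RMod$ preserving binary intersections, the terminal-coalgebra chain converges in $\kappa+\kappa$ steps. For some such endofunctor it does not converge earlier.
\end{theorem}

The upper bound follows from Theorem~\ref{T:bound}, using Example~\ref{E:cond}(1) and Propositions~\ref{P:regular} and~\ref{P:Bass}. The rest of this section proves the lower bound.

\subsection{Stream functors}
Our examples have the form $FX=HX\oplus X$, where $H$ is finitary and preserves binary intersections. Then $F$ has both properties, too.

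\begin{lemma}\label{L:stream}
The module $V_i$ consists of all families $x_{n,j}\in HV_j$, indexed by $n<\omega$ and ordinals $j$ with $j+n<i$, that are compatible in $j$ for each fixed $n$. The connecting maps are the restrictions.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ the family is empty. At a limit ordinal, a family is the same as a compatible system of its restrictions. An element $(h,x)$ of $V_{i+1}=HV_i\oplus V_i$ corresponds to the family $x'$ with $x'_{0,j}=Hv_{i,j}(h)$ for $j\le i$ and $x'_{n+1,j}=x_{n,j}$. Then $v_{i+1,k+1}=Hv_{i,k}\oplus v_{i,k}$ is the restriction, and these maps determine the other $v_{i+1,k}$.
\end{proof}

For a limit ordinal $\alpha>0$ we therefore have
\[
V_\alpha=(L_\alpha)^\omega,\qquad\text{where } L_\alpha=\lim_{j<\alpha}HV_j.
\]
We write $y|\alpha$ for the restriction of an element $y$ to $L_\alpha$ or $V_\alpha$.

Put $L=L_\kappa$, $W=V_\kappa=L^\omega$ and $W_\gamma=V_{\kappa+\gamma}$. By Proposition~\ref{P:monic}, we may regard each $W_\gamma$ as a submodule of $W$. The canonical map $HW\to L$ is injective because $v_{\kappa+1,\kappa}$ is. So we have inclusions $HW_\beta\subseteq HW\subseteq L$, and Lemma~\ref{L:stream} gives
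\begin{equation}\label{eq:W}
W_\gamma=\{x\in L^\omega: x_n\in HW_\beta\text{ whenever }\beta+n<\gamma\}.
\end{equation}

\subsection{Artinian rings}
Let $HX=R\oplus X^{(\omega)}$, where $X^{(\omega)}$ is the direct sum of countably many copies of $X$. Let $b_k\in W$ have the constant family $1\in R$ as its $k$th entry, and $0$ elsewhere. Then $b_k\neq0$, but $v_{\omega,j}(b_k)=0$ for $j\le k$. So the sequence $(b_k)_{k<\omega}$ defines an element $u$ of $\lim_jV_j^{(\omega)}\subseteq L$ that does not lie in $HW$. By~\eqref{eq:W}, the element of $W$ with $u$ as its $n$th entry and $0$ elsewhere lies in $W_n\setminus W_{n+1}$. Hence the chain does not converge before $\omega+\omega$.

\subsection{Non-Artinian rings}
Now $\kappa=\omega_1$, and there are primes $\mathfrak p\subsetneq\mathfrak m$. Choose $t\in\mathfrak m\setminus\mathfrak p$. The ideals $t^nR$ descend strictly, since $t^n=rt^{n+1}$ would give $1-rt\in\mathfrak p\subseteq\mathfrak m$. So the quotient maps $e_n=k_n\colon R\to R/t^nR$ form a scale. Identifying morphisms $R\to X$ with elements, the level of $a\in X$ is the least $n$ with $t^na=0$. In the localization $X_t=R[1/t]\otimes X$ we have $a/1\ne0$ iff $|a|=\infty$.

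Let $G$ be the functor of Notation~\ref{N:G}, and put
\[
EX=\bigoplus_{n<\omega}\ \bigoplus_{q\in X_t\setminus\{0\}}R/t^nR.
\]
We write $[q]_n$ for the generator of the summand of $(n,q)$, and we put $[0]_n=0$. The action on morphisms is $Eh([q]_n)=[h_t(q)]_n$. Our example is
\[
FX=HX\oplus X,\qquad\text{where}\quad HX=GX\oplus X_t\oplus EX.
\]
Each summand of $H$ is finitary and preserves binary intersections. For $G$ use Lemmas~\ref{L:finitary} and~\ref{L:inter}, noting that the terminal module is $0$. Localization is exact and cocontinuous. The functor $E$ is the composite of localization, the forgetful functor to pointed sets, and a left adjoint, so it is finitary. It takes a submodule $X$ of $Y$ to the partial sum of $EY$ indexed by $X_t\setminus\{0\}$, so it preserves binary intersections.

We first show that the chain does not stop at $\omega_1$. The tool is the classical sequence underlying the construction of an Aronszajn tree~\cite[proof of Thm.~II.5.9]{Kunen}: there are injections $f_\alpha\colon\alpha\to\omega$, for $\alpha<\omega_1$, such that for $\alpha<\beta$ the maps $f_\alpha$ and $f_\beta$ differ on only finitely many elements of $\alpha$.

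\begin{lemma}\label{L:gap}
The summand $\lim_{j<\omega_1}(V_j)_t$ of $L$ contains an element $u$ such that $t^ku\notin HW$ for all $k<\omega$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Take $z_\xi^i$ and $\tau$ from Proposition~\ref{P:clock}. Let $\Lambda$ be the set of nonzero countable limit ordinals $\alpha$ such that $\xi<\alpha$ implies $\tau(\xi)<\alpha$. It is unbounded in $\omega_1$. Put
\[
y_{\xi,n}=[z_\xi^{\omega_1}/1]_n\in EW\subseteq L.
\]
Its component in $EV_j$ is $[z_\xi^j/1]_n$. This is $0$ if $j<\tau(\xi)$, and it has level exactly $n$ otherwise. So for $\alpha\in\Lambda$,
\begin{equation}\label{eq:y}
y_{\xi,n}|\alpha=0\ \text{ if }\xi\ge\alpha,\qquad y_{\xi,n}|\alpha\text{ has level }n\ \text{ if }\xi<\alpha.
\end{equation}

\item For $\alpha\in\Lambda$, define $a^\alpha\in V_\alpha=(L_\alpha)^\omega$ as follows. Its $n$th entry is $y_{\xi,n}|\alpha$ if $n=f_\alpha(\xi)$, and $0$ if $n$ is not in the image of $f_\alpha$.

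Let $\alpha<\beta$ in $\Lambda$. By~\eqref{eq:y}, the $n$th entry of $a^\beta|\alpha$ is $y_{\xi,n}|\alpha$ if $n=f_\beta(\xi)$ with $\xi<\alpha$, and $0$ otherwise. So $a^\beta|\alpha-a^\alpha$ has finitely many nonzero entries, each killed by a power of $t$. Hence the elements $a^\alpha/1\in(V_\alpha)_t$ are compatible. They define $u\in\lim_{j<\omega_1}(V_j)_t$.

\item Suppose that some $t^ku$ lies in $HW$, and hence in its summand $W_t$. Since $t$ acts invertibly both on $W_t$ and on the limit, we have $u=w/t^m$ for some $w\in W$ and $m<\omega$. So for each $\alpha\in\Lambda$ there is $l<\omega$ with $t^lw|\alpha=t^{l+m}a^\alpha$. One $l$ works for all $\alpha$ in an uncountable set $\Lambda'\subseteq\Lambda$. For $\alpha\in\Lambda'$ we obtain from~\eqref{eq:y}
\[
Z_\alpha:=\{n:t^lw_n|\alpha\ne0\}=\{n\in f_\alpha[\alpha]:n>l+m\}.
\]
Let $\alpha<\beta$ in $\Lambda'$. The first description shows that $Z_\alpha\subseteq Z_\beta$. The infinite set $f_\beta[\beta\setminus\alpha]$ is disjoint from $f_\beta[\alpha]$, and the latter differs finitely from $f_\alpha[\alpha]$. So the second description shows that $Z_\alpha\ne Z_\beta$. We have obtained a strictly increasing $\omega_1$-chain of subsets of $\omega$, a contradiction.\qedhere
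\end{enumerate}
\end{proof}

The element $u$ now starts a second family of countable delays. The next lemma completes the proof of Theorem~\ref{T:ring}.

\begin{lemma}
The terminal-coalgebra chain of $F$ does not converge before $\omega_1+\omega_1$.
\end{lemma}

\begin{proof}
Say that $w\in W$ \emph{survives} $\gamma$ if $t^kw\in W_\gamma$ for some $k$, or equivalently, if $w/1\in(W_\gamma)_t$. Define $w^\alpha\in W=L^\omega$ for $\alpha<\omega_1$ by recursion:
\[
w^0=(u,0,0,\dots),\qquad w^\alpha=\big([w^{\alpha[n]}/1]_n\big)_{n<\omega}\quad\text{for }\alpha>0.
\]
For $q\in W_t$, the element $t^k[q]_n$ is $0$ if $n\le k$. If $n>k$, it lies in $HW_\beta$ iff $q\in(W_\beta)_t$. So for $\alpha>0$, equation~\eqref{eq:W} yields
\begin{equation}\label{eq:survive}
w^\alpha\text{ survives }\gamma\iff
\exists k\ \forall n>k\ \forall\beta\ \big(\beta+n<\gamma\Rightarrow w^{\alpha[n]}\text{ survives }\beta\big).
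\end{equation}
\begin{enumerate}
\item The element $w^\alpha$ survives every $\gamma<\alpha$. We use induction on $\alpha$. Given $\gamma<\alpha$, choose $k$ with $\alpha[k]\ge\gamma$. For $n>k$ and $\beta<\gamma$ we have $\beta<\alpha[n]$, so $w^{\alpha[n]}$ survives $\beta$. Now apply~\eqref{eq:survive}.

\item Suppose that the chain converges in $\omega_1+\gamma$ steps, where $1\le\gamma<\omega_1$. Then $W_\gamma=W_{\gamma+\omega}$. We show by induction on $\alpha$ that no $w^\alpha$ survives $\gamma$. By Lemma~\ref{L:gap} and~\eqref{eq:W}, $w^0$ does not even survive $1$. If $w^\alpha$ survived $\gamma$ for some $\alpha>0$, it would survive $\gamma+\omega$. By~\eqref{eq:survive}, some $w^{\alpha[n]}$ would then survive $\gamma$, against the induction hypothesis.
\end{enumerate}
For $\alpha=\gamma+1$, the conclusions of (1) and (2) contradict each other.
\end{proof}

\section{Functors Not Preserving Intersections}

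\subsection{Modules over Artin algebras}\label{S:frt}
An \emph{Artin algebra} is an algebra over a commutative Artinian ring that is finitely generated as a module over that ring. It has \emph{finite representation type} if it has only finitely many indecomposable finitely generated modules up to isomorphism. Examples are the rings $\mathbb Z/n$ for $n>0$ and the path algebras of Dynkin quivers.

\begin{remark}\label{R:artin}
We use the following classical facts about an Artin algebra $R$; see~\cite{HZ} for a survey.
\begin{enumerate}
\item The categories of finitely generated left and right modules are dual. In particular, finite representation type is a left-right symmetric property.
\item If $R$ has finite representation type, then every module is a direct sum of finitely generated ones, and every pure monomorphism splits~\cite{Aus74,RT}. Here $f$ is a \emph{pure monomorphism} if $T\otimes_Rf$ is injective for all finitely presented right modules $T$.
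\item Otherwise there is an infinite sequence $\cdots\to M_2\to M_1\to M_0$ of non-isomorphisms between indecomposable finitely generated modules such that all composites $M_n\to M_0$ are nonzero~\cite{Aus74,Aus76}. (By~(1), this is equivalent to the version with arrows reversed.)
\end{enumerate}
\end{remark}

\begin{theorem}\label{T:frt}
For an Artin algebra $R$, the following are equivalent:
\begin{enumerate}
\item $R$ has finite representation type.
\item For every finitary endofunctor on $\RMod$, the terminal-coalgebra chain converges in $\omega+\omega$ steps.
\item For every finitary endofunctor on $\RMod$, the chain converges in countably many steps.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $T$ be the direct sum of representatives of the finitely many indecomposable finitely generated right modules. By Remark~\ref{R:artin}(2), a morphism $f$ is split monic iff $T\otimes f$ is injective.

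Since $V_0=0$, the morphism $v_{1,0}$ is split epic, and hence so is each $v_{n+1,n}$. Thus $V_\omega$ is a product $\prod_{k<\omega}D_k$, and $v_{\omega,n}$ is the projection onto the first $n$ factors. The functor $T\otimes-$ preserves products, as $T$ is finitely presented. So the maps $T\otimes v_{\omega,n}$ are jointly injective.

Let $m\colon N\to V_\omega$ be the inclusion of a finitely generated direct summand. The kernels of the maps $T\otimes(v_{\omega,n}\cdot m)$ form a descending chain with intersection $0$. Since $T\otimes N$ has finite length over the base ring, one of these kernels is $0$. For that $n$, the morphism $v_{\omega,n}\cdot m$ is split monic, and therefore so is
\[
F(v_{\omega,n}\cdot m)=v_{\omega,n+1}\cdot v_{\omega+1,\omega}\cdot Fm.
\]
Hence $T\otimes(v_{\omega+1,\omega}\cdot Fm)$ is injective. Now $V_\omega$ is a directed union of such summands $N$, and $T\otimes F(-)$ is finitary. So $T\otimes v_{\omega+1,\omega}$ is injective, and Lemma~\ref{L:split} applies.

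(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Suppose that (1) fails, and take $p_n\colon M_{n+1}\to M_n$ as in Remark~\ref{R:artin}(3). Each $M_n$ has finite length, so the images in $M_n$ of the later terms stabilize. These stable images map onto one another, and the one in $M_0$ is nonzero. Hence there are nonzero $a_n\in M_n$ with $p_n(a_{n+1})=a_n$. Define $e_n=k_n\colon R\to M_n$ by $1\mapsto a_n$.

If $e_{n+1}=h\cdot e_n$, then $p_n\cdot h$ fixes $a_n$ and so is not nilpotent. By Fitting's lemma it is invertible. Then $p_n$ is a split epimorphism between indecomposable modules, hence an isomorphism, which it is not. So Definition~\ref{D:scale}(2) holds. Condition~(3) holds because coproduct injections of modules split. By Lemma~\ref{L:finitary} and Proposition~\ref{P:clock}, the functor $G$ of this scale is finitary and needs uncountably many steps.
\end{proof}

\subsection{Accessible endofunctors}
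Our last result needs no chain condition, and no preservation property other than accessibility.

\begin{theorem}\label{T:acc}
For every accessible endofunctor $F$ on a locally presentable category $\A$, the terminal-coalgebra chain converges.
\end{theorem}

\begin{proof}
Choose a regular cardinal $\mu$ such that $\A$ is locally $\mu$-presentable and $F$ preserves $\mu$-directed colimits. Let $\mathcal P$ be a set of representatives of the $\mu$-presentable objects. The letter $P$, with any decorations, ranges over $\mathcal P$. Let $d\colon D\to FD$ be the coproduct of the set of all coalgebras whose carrier has the form $\coprod_{n<\omega}P_n$.

Call $f\colon P\to V_i$ \emph{stable} if it factors through $v_{j,i}$ for every $j\ge i$. For fixed $i$ the morphisms $P\to V_i$ form a set. So there is an ordinal $i^*\ge i$ such that each of them which factors through $v_{i^*,i}$ is stable.
\begin{enumerate}
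\item \emph{For every stable $f\colon P\to V_i$ there are $y\colon P\to FP'$ and a stable $g\colon P'\to V_i$ with $f=v_{i+1,i}\cdot Fg\cdot y$.}

Indeed, $f=v_{i^*+1,i}\cdot f'$ for some $f'\colon P\to FV_{i^*}$. Express $V_{i^*}$ as a $\mu$-directed colimit of objects of $\mathcal P$. Since $F$ preserves this colimit, $f'=Fg'\cdot y$ for some $g'\colon P'\to V_{i^*}$ and $y\colon P\to FP'$. Take $g=v_{i^*,i}\cdot g'$.

\item \emph{Every stable $f\colon P\to V_i$ factors through the canonical morphism $d_i\colon D\to V_i$.}

Iterating~(1), we obtain $g_n\colon P_n\to V_i$ and $y_n\colon P_n\to FP_{n+1}$ with $g_0=f$ and $g_n=v_{i+1,i}\cdot Fg_{n+1}\cdot y_n$. Define a coalgebra $c$ on $C=\coprod_nP_n$ by $c\cdot\inj_n=F\inj_{n+1}\cdot y_n$. Then $g=[g_n]\colon C\to V_i$ satisfies $g=v_{i+1,i}\cdot Fg\cdot c$.

We have $v_{i,k}\cdot g=c_k$ for all $k\le i$, by induction on $k$. The cases of $0$ and of limit ordinals are clear. For $k<i$,
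\[
v_{i,k+1}\cdot g=v_{i+1,k+1}\cdot Fg\cdot c=F(v_{i,k}\cdot g)\cdot c=Fc_k\cdot c=c_{k+1}.
\]
So $f=c_i\cdot\inj_0$. Finally, $c_i$ factors through $d_i$ because $(C,c)$ is a summand of $(D,d)$.

\item For each $P$, the kernel equivalence of the map $\A(P,d_i)$ decreases as $i$ grows. These are relations on the fixed set $\A(P,D)$. So there is an ordinal $i_0$ from which on they are constant, for all $P$ simultaneously. Call a limit ordinal $\delta>i_0$ \emph{closed} if $i<\delta$ implies $i^*<\delta$. There are arbitrarily large closed ordinals.

\emph{If $\delta$ is closed, then $\A(P,d_\delta)$ is surjective.} Let $f\colon P\to V_\delta$. For $i_0\le i<\delta$, the morphism $v_{\delta,i}\cdot f$ is stable. By~(2) it equals $d_i\cdot a_i$ for some $a_i\colon P\to D$. Composing with $v_{i,i_0}$ gives $d_{i_0}\cdot a_i=d_{i_0}\cdot a_{i_0}$. By the choice of $i_0$ we get $d_i\cdot a_i=d_i\cdot a_{i_0}$. Since $V_\delta$ is the limit of these $V_i$, we conclude that $f=d_\delta\cdot a_{i_0}$.

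\item Let $\delta<\varepsilon$ be closed. The maps $\A(P,d_\delta)$ and $\A(P,d_\varepsilon)$ are surjective and have the same kernel equivalence, and $d_\delta=v_{\varepsilon,\delta}\cdot d_\varepsilon$. So $\A(P,v_{\varepsilon,\delta})$ is bijective for all $P$, and $v_{\varepsilon,\delta}$ is invertible. Hence both composites
\[
v_{\delta+1,\delta}\cdot v_{\varepsilon,\delta+1}=v_{\varepsilon,\delta}
\qquad\text{and}\qquad
v_{\varepsilon,\delta+1}\cdot v_{\varepsilon+1,\varepsilon}=Fv_{\varepsilon,\delta}
\]
are invertible. So $v_{\varepsilon,\delta+1}$ is split monic and split epic, that is, invertible. Therefore $v_{\delta+1,\delta}$ is invertible, too.\qedhere
\end{enumerate}
\end{proof}

\section{Summary}

The terminal-coalgebra chain of an accessible endofunctor on a locally presentable category always converges, so further hypotheses affect only its length. For finitary functors preserving nonempty binary intersections, that length is at most $\kappa+\lambda$, where $\kappa$ and $\lambda$ are read off from the category. For presheaves and modules we have found exactly when the bound $\omega+\omega$ holds. For modules over commutative Noetherian rings we have found the optimal bound in all cases.

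Our necessity results concern chains of quotients. They leave the following question open.

\begin{oproblem}
Let $\A$ be an lfp category with monic coproduct injections that satisfies $\Q(\omega)$ but not $\Sfg$. Must some finitary endofunctor on $\A$ preserving nonempty binary intersections need more than $\omega+\omega$ steps?
\end{oproblem}

\end{document}
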